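\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[parfill]{parskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SA}{\mathscr A}
\newcommand{\Hs}{\mathcal H}
\newcommand{\HH}{\mathbb H}
\newcommand{\Bk}{\mathbb B}
\newcommand{\g}{\mathsf g}
\newcommand{\G}{\mathsf G}
\newcommand{\T}{\mathsf T}
\newcommand{\dd}{\boldsymbol d}
\DeclareMathOperator{\res}{res}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Rationality of the higher Berry curvature and the higher Thouless pump beyond invertible phases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Thouless pump of a family of $U(1)$-invariant gapped 2d lattice states has rational periods. The same holds for the degree-4 higher Berry class if the parameter space is simply connected. Invertibility is not required, and nothing is assumed about anyons or ground state degeneracy. It suffices that one member of the family is stably in the phase of a finite-range gapped ground state obeying the area law. This state alone determines a common denominator for all families containing it.
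\end{abstract}
\tableofcontents

\section{Introduction}

The Berry curvature of a family of gapped quantum-mechanical systems has quantized periods. For a family of gapped lattice states in $d$ dimensions, parametrized by a manifold $M$, its role is played by the higher Berry class in $H^{d+2}(M,i\mathbb R)$ \cite{KSp,Noether}. A $U(1)$ symmetry gives further classes. For $d=2$ these are the Thouless pump $[\eta]$, of degree two, and the Hall conductance. All of them are defined by local formulas, which give no reason for the periods to be discrete.

Artymowicz, Kapustin and Sopenko \cite{AKS} proved that the 1d higher Berry class and the 2d Thouless pump are integral for families of \emph{invertible} states. Kubota \cite{Kubota} placed the integrality problem for such families in stable homotopy theory. In a topologically ordered phase one expects fractional periods, governed by the anyons that the family pumps \cite{HKT,OAT}. The rigorous results on fractional quantization that we know of concern the Hall conductance. They assume a finite ground state degeneracy \cite{BBDF} or finitely many types of anyons \cite{BCFO,FH}, and they do not treat families.

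In this paper we drop invertibility in two dimensions. We assume that one state $\psi_0$ of the family, after stacking and a locally generated automorphism, is a gapped ground state of a finite-range Hamiltonian and obeys the area law. Every invertible state qualifies. By the area law of \cite{OAI}, so does every thermodynamic limit of uniformly gapped, nondegenerate, finite-range systems. We attach a positive integer $N$ to $\psi_0$ and prove two results. First, $2N$ times the higher Berry class has integral periods on all cycles that lift to the universal cover of $M$ (Theorem \ref{thm:berry}). Second, $N$ times the Thouless pump has integral periods, for arbitrary $M$ (Theorem \ref{thm:thouless}). For invertible states $N=1$, which recovers the integrality of the periods of $\eta$.

The proof has two parts. A two-sphere of states can be wrapped around the physical plane. The result, a skyrmion, is a point-like excitation at the end of a string. We show that its excess Berry curvature equals the integral of the higher Berry curvature over the sphere, exactly as a form. This is the counterpart of the description of $\eta$ by fluxons in \cite{AKS}. We then show that a bounded power of any string ends on an excitation that a local unitary can create. For that power the excess Berry curvature is the curvature of a line bundle. Whitehead products reduce four-cycles in simply connected spaces to families of skyrmions.

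Several ingredients come from earlier work. Comparing the powers of a flux insertion is the method of \cite{BCFO,FH}. Our entropy bound adapts the checkerboard argument of Bravyi, Poulin and Terhal \cite{BPT,FHKK}, and the quantity $J$ below is that of axiom A0 in \cite{SKK}. Improving a weak decoupling estimate by an energy filter goes back to Hastings \cite{Hastings}. In finite volume, \cite{OAI} combines an amplification step with two families of regions to prove the area law. We argue in the opposite direction, starting from the area law in infinite volume. Remark \ref{rem:open} lists what remains open.

\section{Framework}

We work in the setting of \cite{Noether,AKS}.

\subsection{Observables and derivations}

Each site of $\Z^2$ carries the Hilbert space $\mathbb C^D$. Distances are measured in the $L^\infty$ metric, $B_p(r)$ is the ball around $p$, and $\HH_i=\{x_i\le0\}$. The observables supported in $X$ form the algebra $\SA_X$. An observable is \textbf{almost local} if it can be approximated on balls with superpolynomially small error.

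An $n$-\textbf{chain}, $n\ge1$, is a skew-symmetric collection $\mathsf f_{j_1\dots j_n}$ of traceless skew-adjoint almost local observables, uniformly localized at each index. A $0$-chain is a uniformly almost local derivation. Chains form a dg-Lie algebra $C^\bullet$, with $n$-chains in degree $-n$. Its differential $\partial$ sums over the first index. The map $\res_Z$ keeps the entries all of whose indices lie in $Z$. A path of derivations $\mathsf F_s$ generates a \textbf{locally generated automorphism} (LGA) by $\partial_s\alpha=\alpha\circ\mathsf F_s$.

A chain-valued form is \textbf{confined} on $Z$ if it decays superpolynomially away from $Z$, locally uniformly together with all its derivatives in the parameters. For quantities depending on a length $L$, we write $a\approx b$ if $\|a-b\|=O(L^{-\infty})$. The implied constants never depend on the position in $\Z^2$. We use the following facts, see \cite[\S3 and App.~B]{AKS} and \cite{Noether}.

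\begin{enumerate}[(L1)]
\item Confinement on $Z$ is preserved by $d$, $\partial$, restrictions, brackets and LGAs. Confinement on a half-plane and on its complement implies confinement on their boundary. Confinement on a horizontal and on a vertical line implies confinement at their crossing. If the generator of $\alpha$ is confined on $Z$, so are $\alpha^{-1}d\alpha$ and $\alpha(\mathsf f)-\mathsf f$.
\item Every derivation $\mathsf F$ equals $\partial b(\mathsf F)$ for a 1-chain $b(\mathsf F)$ that is linear in $\mathsf F$ and is confined wherever $\mathsf F$ is. A derivation confined at a point is the commutator with a unique traceless almost local observable.
\item (Lieb--Robinson bound.) Let $\|A\|\le1$, let the support of $A$ have polynomially many sites, and fix $\epsilon>0$. Up to $O(L^{-\infty})$, the observable $\alpha(A)$ is supported in the $\epsilon L$-neighbourhood of the support of $A$, and depends only on the terms of the generator in that neighbourhood.
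\end{enumerate}

\subsection{States}

Let $\psi$ be a pure state with GNS space $\Hs$ and cyclic vector $\Omega$. It is a \textbf{gapped} ground state of $H$ if $H\Omega=0$ and $H\ge\Delta(1-|\Omega\rangle\langle\Omega|)$ on $\Hs$ for some $\Delta>0$. One can then write
\begin{equation}\label{dressed}
H=\sum_jh_j,\qquad h_j=h_j^*,\qquad h_j\Omega=0,
\end{equation}
with $h_j$ uniformly almost local at $j$ \cite[Thm.~2.1]{AKS}. We write $S(X)$ for the entropy of $\psi$ on $X$.

\begin{definition}
A pure state is \textbf{regular} if it is a gapped ground state of a uniformly bounded finite-range interaction and $S(Q)\le C_Ar$ for all $r\ge1$ and all $r\times r$ squares $Q$, with a constant $C_A$. A state $\psi$ is \textbf{stably regular} if $(\psi\otimes\psi')\circ\gamma$ is regular for some pure state $\psi'$ and some LGA $\gamma$.
\end{definition}

Factorized states are regular, so invertible states are stably regular. Theorem 1.1 of \cite{OAI} gives many more examples. It states that the unique gapped ground state of a finite-range Hamiltonian on a finite box satisfies $S(X)\le C|\partial X|$, where $C$ depends only on $D$, the range, the interaction strength and the gap. Consider such Hamiltonians on growing boxes, with uniform parameters, which agree with a fixed interaction away from the boundary. The entropy bound and the gap inequality pass to the limit. Hence every weak$^*$ limit point of their ground states is regular. The theorem of \cite{OAI} is used only to supply these examples.

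\subsection{Higher Berry curvatures and classes}

A family $\psi$ over $M$ is \textbf{smooth} if $d\psi(A)=\psi(\G(A))$ for a derivation-valued 1-form $\G$. Let $C_\psi^\bullet$ consist of the chains whose entries have $\Omega$ as an eigenvector, and let $\dd=d\pm\partial$ be the total differential. A \textbf{framing} of $\psi$ is a solution of
\[
\dd\g+\tfrac12\{\g,\g\}=0,\qquad \g^{(0)}=\G,\qquad \g^{(n)}\in\Omega^{n+1}(M,C_\psi^{-n})\quad(n\ge1).
\]
Smooth gapped families admit framings \cite{Noether}. Entrywise expectation gives numerical chains $\beta^{(n)}=\psi(\g^{(n)})$ for $n\ge1$. Commutators of state-preserving observables have zero expectation. Therefore $\dd\beta=0$, where $\partial$ is taken to vanish on numerical 1-chains. The \textbf{higher Berry curvature} at $p\in\Z^2$ is the closed 4-form
\[
\omega_p=\sum_j\big([\partial,\res_{\HH_2+p}][\partial,\res_{\HH_1+p}]\beta^{(3)}\big)_j .
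\]
For a $U(1)$-invariant family, the same operation applied to the third descendant of the charge gives the \textbf{Thouless pump} $\eta_p$, a closed 2-form. The classes $[\omega]$ and $[\eta]$ do not depend on $p$ or on any choices \cite{Noether}. The only other property of $\eta$ that we need is recalled in Section \ref{sec:thouless}.

\section{Localization properties}

\subsection{Restricting families}

There are two ways to change a framed family $(\psi,\g)$.

\begin{enumerate}[a)]
\item A smooth family of LGAs $\gamma$ replaces $\psi$ by $\psi\circ\gamma$, the connection by $\gamma^{-1}(\G)+\gamma^{-1}d\gamma$, and $\g^{(n)}$ by $\gamma^{-1}(\g^{(n)})$ for $n\ge1$. This does not change $\beta$.
\item A path $\Lambda_t\in\bigoplus_{n\ge1}\Omega^n(M,C_\psi^{-n})$ defines the gauge flow
\begin{equation}\label{flow}
\partial_t\g=\dd\Lambda_t+\{\g,\Lambda_t\}.
\end{equation}
The system is triangular in $n$, so it is solved by iterated integration. The solution remains a framing of $\psi$, and $\partial_t\beta=\dd\,\psi(\Lambda_t)$.
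\end{enumerate}

Now take a framed family over $M\times[0,1]$ and write its framing as $\g_t+dt\wedge\Lambda_t$. The Maurer--Cartan equation contains \eqref{flow}, with $\Lambda_t$ now having a component $\Lambda_t^{(0)}$. Let $\tau_t$ be the LGA generated by this component, so that $\psi_t=\psi_0\circ\tau_t$. Operation a) with $\gamma=\tau^{-1}$ makes the state independent of $t$. The framing becomes $\tilde\g_t+dt\wedge\tilde\Lambda_t$ with $\tilde\Lambda^{(0)}_t=0$.

Let $Z$ be a half-plane. Starting from $\g_0$, run the flow \eqref{flow} with $\res_Z\tilde\Lambda_t$ up to $t=1$. Then apply a) with the LGA $\tau^Z_1$ generated by $\partial\res_Zb(\Lambda^{(0)}_t)$. We call the resulting framed family over $M$ the \textbf{restriction} $\T_Z$. Its state is $\psi_0\circ\tau_1^Z$. The construction commutes with pullbacks in $M$, is invariant under reparametrizations of $t$, and returns $(\psi_0,\g_0)$ if $\Lambda=0$.

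\begin{lemma}\label{lem:res}
Suppose the framed families at $t=0$ and $t=1$ coincide. Then the framing of $\T_Z$ differs from $\g_0$ by a form confined on the boundary of $Z$. The difference is also confined on any set on which $\Lambda$ is confined. Moreover
\begin{equation}\label{resformula}
\beta(\T_Z)-\beta_0=\pm[\partial,\res_Z]\int_0^1\psi_t(\Lambda_t)\,dt,
\end{equation}
with signs that depend only on the degree.
\end{lemma}

\begin{proof}
Let $\g_t^Z$ be the solution of the restricted flow. By (L1) and induction on $n$, the difference $\g^Z_t-\g_0$ is confined wherever $\res_Z\tilde\Lambda$ is. Similarly $\g_t^Z-\tilde\g_t$ is confined on $Z^c$, because $\tilde\Lambda-\res_Z\tilde\Lambda$ is. The generator of $\tau^Z$ is confined on $Z$ and wherever $\Lambda$ is, and that of $\tau^{-1}\tau^Z$ is confined on $Z^c$. So the framing of $\T_Z$ differs from $\g_0$ by a form confined on $Z$ and wherever $\Lambda$ is. It differs from $\g_1$ by a form confined on $Z^c$. Since $\g_1=\g_0$, the first two claims follow.

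Put $\lambda=\int_0^1\psi_t(\Lambda_t)dt$. By a) and b), $\beta(\T_Z)-\beta_0=\dd\res_Z\lambda$. Also $\dd\lambda=\beta_1-\beta_0=0$. As $d$ commutes with $\res_Z$, this gives \eqref{resformula}.
\end{proof}

\subsection{Strings}

A \textbf{string} of a state $\psi$ assigns to each vertical line a smooth path of 1-chains confined on that line, such that the LGA it generates preserves $\psi$. All bounds must be uniform in the line. For $p\in\Z^2$, take the line through $p$, and let $\alpha_p$ be the LGA generated by the terms in $\HH_2+p$. The state $\psi\circ\alpha_p$ has an excitation at $p$. The following theorem is proved in Appendix \ref{app:strings}.

\begin{theorem}\label{thm:strings}
Let $\psi$ be regular. There are an integer $n\ge1$, a sequence of lengths $L\to\infty$ and sites $p=p_L$ with the following property. For every string of $\psi$ and every large $L$ in the sequence, there are $k\in\{1,\dots,n\}$ and a unitary $U\in\SA_{B_p(L)}$ such that
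\begin{equation}\label{trivial}
\psi(\alpha_p^k(A))\approx\psi(U^*AU)\qquad\text{for }A\in\SA_{B_p(10L)},\ \|A\|\le1 .
\end{equation}
If $\psi$ is factorized, one can take $n=1$.
\end{theorem}

For a stably regular state $\psi_0$ we choose a regular state $(\psi_0\otimes\psi')\circ\gamma$, take its number $n$, and set
\[
N=\operatorname{lcm}(1,\dots,n).
\]

\subsection{Excess Berry curvature}

Let $(\psi,\g)$ be a framed family over a compact connected oriented surface $\Sigma$. A \textbf{pump} over it assigns to each vertical line a framed family $\chi$ over $\Sigma\times[0,1]$. This family must equal $(\psi,\g)$ at $s=0$ and $s=1$, and the $ds$-component $\Lambda$ of its framing must be confined on the line, with bounds uniform in the line.

For each $y\in\Sigma$ the chains $b(\Lambda^{(0)})$ form a string of $\psi_y$. Taking the line through $p$, we obtain the framed family $(\varphi,\g^\varphi)=\T_{\HH_2+p}\chi$ over $\Sigma$, with $\varphi=\psi\circ\alpha_p$. By Lemma \ref{lem:res}, the form $\g^\varphi-\g$ is confined at $p$. The \textbf{excess Berry curvature} of the pump is
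\begin{equation}\label{kappa}
\kappa_p:=\sum_j\Big(\varphi(\g_j^{\varphi(1)})-\psi(\g_j^{(1)})\Big)=\pm\sum_j\Big([\partial,\res_{\HH_2+p}]\int_0^1\chi(\Lambda^{(2)})\,ds\Big)_j ,
\end{equation}
where the equality is \eqref{resformula}. Running a pump $k$ times in succession replaces $\alpha_p$ by $\alpha_p^k$ and $\kappa_p$ by $k\kappa_p$.

By (L2), $\G^\varphi-\G$ is the commutator with a traceless almost local 1-form $B$. Consider a loop $\lambda$ of parameters, based at $y_0$, along which $(\psi,\g)$ is pulled back from a point. Let $w$ be the final value of the solution of $\dot w+B(\dot\lambda)w=0$ with $w(0)=1$. The expectation $\varphi(wAw^*)$ is constant along the loop, so $w$ preserves the pure state $\varphi_{y_0}$. Therefore
\[
\mathrm{hol}_p(\lambda):=\varphi_{y_0}(w)
\]
is a phase. It is multiplicative in $\lambda$, and it does not change when $\lambda$ is conjugated by a path of the same kind.

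\begin{lemma}\label{lem:bundle}
Suppose that $\psi_{y_0}$ is regular, and that its string satisfies \eqref{trivial} with $k=1$ along some sequence of pairs $(L,p)$ with $L\to\infty$.
\begin{enumerate}[i)]
\item If $\Sigma$ is closed, then $\exp\int_\Sigma\kappa_p\approx1$.
\item If $\partial\Sigma$ is a circle through $y_0$ along which $(\psi,\g)$ is pulled back from a point, then $\exp(-\int_\Sigma\kappa_p)\approx\mathrm{hol}_p(\partial\Sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\mathsf D=d+\G$ and $\nabla U=\mathsf DU+BU$. Transport the unitary of \eqref{trivial} along a path from $y_0$ by $\nabla U=0$. If $\mathsf DA+[B,A]=0$ along the path, then $\mathsf D(U^*AU)=0$. So both $\varphi(A)$ and $\psi(U^*AU)$ are constant. By (L3), the transported unitary is supported in $B_p(2L)$ up to $O(L^{-\infty})$, and
\begin{equation}\label{transported}
\varphi_y(A)\approx\psi_y(U^*AU)\qquad\text{for }A\in\SA_{B_p(9L)},\ \|A\|\le1.
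\end{equation}

Triangulate $\Sigma$. On each triangle define $U$ by transport to the centre and then along radii. The derivatives of $U$ are polynomially bounded in $L$. Put $a=\psi(U^*\nabla U)$. Then
\[
da=\psi\big((\nabla U)^*\wedge\nabla U+U^*\nabla^2U\big).
\]
The first term vanishes, because $\nabla U$ has no radial component. The curvature of $\G$ is $\partial\g^{(1)}$, and that of $\G^\varphi$ is $\partial\g^{\varphi(1)}$. Hence $\mathsf DB+B\wedge B=\sum_j(\g_j^{\varphi(1)}-\g_j^{(1)})$, both sides being traceless. It follows that
\[
\nabla^2U=\sum_j[\g_j^{(1)},U]+\sum_j\big(\g_j^{\varphi(1)}-\g_j^{(1)}\big)U .
\]
Both sums can be cut off at $j\in B_p(3L)$ with negligible error. Then \eqref{transported} gives $da\approx\kappa_p$.

On an edge, let $U_1,U_2$ be the unitaries of the two adjacent triangles, and put $W=U_1^*U_2$. By \eqref{transported}, $\psi_y(W^*AW)\approx\psi_y(A)$ on $B_p(5L)$. Transport the Hamiltonian of $\psi_{y_0}$ to $y$, which does not change the gap. In \eqref{dressed}, the terms with $j\in B_p(4L)$ have negligible expectation in $W\Omega$. The remaining terms almost commute with $W$, with summable errors. So $W\Omega$ has negligible energy, and the gap gives
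\[
W\Omega\approx h\Omega,\qquad h=\psi(W),\qquad |h|\approx1.
\]
Consequently
\[
a_2=\psi(W^*U_1^*(\nabla U_1)W)+\psi(W^*\mathsf DW)\approx a_1+h^{-1}dh.
\]
By Stokes' theorem, $\exp\int_\Sigma\kappa_p$ is approximately the product, over all vertices, of the factors $h$ around the vertex. Each such factor product is $\approx1$, because the corresponding product of the $W$ equals $1$. This proves i).

For ii), treat $\partial\Sigma$ as one more cell, on which $U$ is transported around the circle. There $a=0$. The only new vertex factor occurs at $y_0$, and it is $\psi(U^*wU)^{-1}\approx\varphi_{y_0}(w)^{-1}$.
\end{proof}

\section{2d higher Berry quantization}

\begin{theorem}\label{thm:berry}
Let $\psi$ be a smooth gapped family of 2d states over a connected manifold $M$, and suppose that $\psi_{x_0}$ is stably regular. Let $N$ be the integer attached to $\psi_{x_0}$.
\begin{enumerate}[i)]
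\item For every closed oriented surface $\Sigma$ and every smooth map $f:\Sigma\times S^2\to M$, the number $\frac N{2\pi i}\int f^*\omega$ is an integer.
\item If $z\in H_4(M,\Z)$ lifts to the universal cover, then $\frac{2N}{2\pi i}\langle[\omega],z\rangle$ is an integer.
\end{enumerate}
In particular, $[\omega]/2\pi i$ is a rational class whenever $\pi_1(M)$ is finite.
\end{theorem}

Stacking with a fixed state and applying a fixed LGA take framed families to framed families and pumps to pumps, and they do not change $\beta$. We may therefore assume that $\psi_{x_0}$ is regular.

By a \emph{sphere} we mean a map $I^2\to M$, with coordinates $(s,t)$, that is constant near $\partial I^2$. It is \emph{based} if this constant is $x_0$. Spheres with the same base point are concatenated in the variable $s$.

\begin{prop}\label{prop:skyrmion}
A smooth family of spheres $f:\Sigma\times I^2\to M$ determines a pump over the family of base points. Its excess Berry curvature is
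\[
\kappa_p=\varepsilon\int_{I^2}f^*\omega_p,
\]
where $\varepsilon$ is a universal sign.
\end{prop}

\begin{proof}
Pull back a framing from $M$ and apply $\T_{\HH_1+p}$ in the variable $t$. This gives a framed family $\chi$ over $\Sigma\times[0,1]$. Near $s=0$ and $s=1$ it equals the family of base points. By Lemma \ref{lem:res}, its $ds$-component is confined on the vertical line through $p$. The bounds are uniform, since only the position of the half-plane varies. So $\chi$ is a pump. By \eqref{resformula}, the $ds$-component of $\beta^{(2)}(\chi)$ is that of $\pm[\partial,\res_{\HH_1+p}]\int_tf^*\beta^{(3)}$. Substitute this into \eqref{kappa}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:berry} i)]
We may assume that $\Sigma$ is connected and, after a homotopy, that the sphere at some $y_0\in\Sigma$ is based. Apply Theorem \ref{thm:strings} to its string. Then apply Lemma \ref{lem:bundle} i) to the pump run $k$ times. Since $k$ divides $N$, we get $\exp(N\int f^*\omega_p)\approx1$. The left side does not depend on $L$ or $p$, so it equals $1$.
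\end{proof}

For the second part we need the holonomy $\mathrm{hol}_p(\lambda)$ of a loop $\lambda$ of based spheres.

\begin{lemma}\label{lem:hol}
\begin{enumerate}[i)]
\item If a disc $f$ of based spheres has boundary $\lambda$, and $\lambda$ is based at the constant sphere, then $\mathrm{hol}_p(\lambda)=\exp(-\varepsilon\int f^*\omega_p)$ for every $p$.
\item Concatenating every sphere of $\lambda$ on the right with a fixed based sphere does not change $\mathrm{hol}_p(\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The string of the constant sphere is trivial. So \eqref{trivial} holds with $U=1$ for all $L$ and $p$. Letting $L\to\infty$ at fixed $p$ in Lemma \ref{lem:bundle} ii) proves i).

For ii), note that on the added interval of $s$ the pump does not depend on the loop parameter. There $\Lambda^{(n)}=0$ for $n\ge1$, and $\Lambda^{(0)}$ is independent of the loop parameter. Thus $(\varphi,\g^\varphi)$ changes by operation a) with a constant LGA $\gamma$. Then $\varphi$ becomes $\varphi\circ\gamma$ and $w$ becomes $\gamma^{-1}(w)$.
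\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:berry} ii)]
The lift of $z$ is represented by a map from a closed oriented 4-manifold. The universal cover is simply connected, so surgery on circles makes this manifold simply connected. It is then homotopy equivalent to $K\cup_ue^4$, where $K$ is a finite wedge of 2-spheres.

Take the map $K\to M$ to be smooth on each sphere and equal to $x_0$ near the wedge point. Every map from a manifold to $K$ can then be deformed so that its composite to $M$ is smooth, and the same holds for homotopies. Such composites have rank at most two, so they pull $\omega_p$ back to zero.

Identify $\pi_3(K)$ with the fundamental group of the space of based spheres in $K$, at the constant sphere. By Lemma \ref{lem:hol} i), $\mathrm{hol}_p$ descends to a homomorphism $\pi_3(K)\to U(1)$. Regarding the 4-cell as a disc of based spheres in $M$, the same lemma gives
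\begin{equation}\label{period}
\exp\big(-\varepsilon\langle[\omega],z\rangle\big)=\mathrm{hol}_p(u)\qquad\text{for every }p.
\end{equation}

Let $a,b$ be two of the spheres of $K$, possibly equal. Let $(L,p)$ and $k$ be given by Theorem \ref{thm:strings} for the string of $a$, and let $ka$ be the $k$-fold concatenation. Consider the fibration that sends a sphere in $K$ to its base point. By a theorem of G.~W.~Whitehead \cite{Whitehead}, its connecting map at $ka$ sends $b$ to the Whitehead product $\pm[ka,b]$. In other words, there is a disc of spheres in $K$ whose boundary $\lambda$ is a loop of based spheres through $ka$, and concatenating $\lambda$ with the inverse of $ka$ gives a representative of $\pm k[a,b]$.

The string of $ka$ satisfies \eqref{trivial} with exponent one. The excess Berry curvature on the disc vanishes by Proposition \ref{prop:skyrmion}. So Lemma \ref{lem:bundle} ii) gives $\mathrm{hol}_p(\lambda)\approx1$. Only finitely many discs occur as $L$ varies, so the error is uniform. By Lemma \ref{lem:hol} ii),
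\[
\mathrm{hol}_p([a,b])^N\approx1 .
\]
The sites $p=p_L$ are the same for all $a$ and $b$.

The group $\pi_3(K)$ is generated by the Whitehead products of distinct spheres and by the Hopf maps \cite{Hilton}. Twice a Hopf map is $\pm[a,a]$. Hence $2u$ is an integer combination of the $[a,b]$, and $\mathrm{hol}_p(u)^{2N}\approx1$. Together with \eqref{period} this proves ii). If $\pi_1(M)$ is finite, then $|\pi_1(M)|z$ lifts for every $z$, which gives the last assertion.
\end{proof}

\section{2d Thouless pump quantization}\label{sec:thouless}

\begin{theorem}\label{thm:thouless}
Let $\psi$ be a smooth gapped family of $U(1)$-invariant 2d states over a connected manifold $M$, and suppose that $\psi_{x_0}$ is stably regular. Let $N$ be the integer attached to $\psi_{x_0}$. Then $-iN[\eta]$ has integral periods.
\end{theorem}

\begin{proof}
Every class in $H_2(M,\Z)$ is represented by a closed connected oriented surface $\Sigma$ mapped to $M$ through $x_0$. Pull the family back to $\Sigma$.

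We use Theorem 5.1 of \cite{AKS}, which holds for all gapped families. It concerns the family $\chi$ over $\Sigma\times[0,2\pi]$ obtained by rotating the half-plane $\HH_1+p$ by the $U(1)$ angle $\theta$. It provides a framing of $\chi$ that equals a framing of $\psi$ at both ends. The $d\theta$-component $\Lambda$ of this framing is confined on the boundary of the half-plane and satisfies
\[
\sum_j\big([\partial,\res_{\HH_2+p}]\chi(\Lambda^{(2)})\big)_j=\pm\eta_p .
\]
The framing is built by restricting fixed chains to the half-plane, so the bounds are uniform in $p$. Thus $\chi$ is a pump, and \eqref{kappa} gives $\kappa_p=\pm2\pi\eta_p$.

As in the previous section, we stack and apply a fixed LGA to make the state at $x_0$ regular. This does not change the right side of \eqref{kappa}. Theorem \ref{thm:strings} and Lemma \ref{lem:bundle} i), applied to the pump run $k$ times, give $\exp(2\pi N\int_\Sigma\eta_p)\approx1$. The left side does not depend on $L$ or $p$, so it equals $1$.
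\end{proof}

\begin{remark}\label{rem:open}
One would like to know that $[\omega]$ and $[\eta]$ are rational for every gapped 2d family. Our results fall short of this in two ways. First, we do not know whether every gapped state is stably regular. Second, for $[\omega]$ we do not reach all cycles when $\pi_1(M)$ is infinite. The fundamental class of $T^4$ is an example. That case seems to require a finiteness theorem for domain walls in addition to Theorem \ref{thm:strings}. We also give no effective bound on $N$, and we do not construct families with fractional periods.
\end{remark}

\appendix
\section{Asymptotically factorized regions}

In both appendices $\psi$ is regular. Constants $C,c>0$ depend only on $\psi$ and its Hamiltonian, unless stated otherwise. The regions in entropies are finite or cofinite. The corresponding marginals have finite rank, so the usual entropy inequalities apply. For disjoint $X,Y$ we write $I(X:Y)$ for the mutual information and put
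\[
\delta(X,Y)=\|\psi_{XY}-\psi_X\otimes\psi_Y\|_1,\qquad F(X,Y)=\big\|\sqrt{\psi_{XY}}\sqrt{\psi_X\otimes\psi_Y}\big\|_1 .
\]
The fidelity $F$ is at least $e^{-I(X:Y)/2}$ and at least $1-\delta(X,Y)/2$. It changes by at most $\sqrt\epsilon$ when one of the two states changes by $\epsilon$ in trace norm.

We also use Winter's continuity bound \cite{Winter}. If two states differ by $\epsilon$ in trace norm, their conditional entropies $S(R|E)$ differ by at most $\epsilon\log\dim R+g(\epsilon)$. Here $g\le2$, and $g(\epsilon)=O(\sqrt\epsilon)$.

\begin{lemma}\label{lem:amp}
Let $X$ be finite and $Y$ cofinite, at a distance larger than the interaction range. For $X'\subset X$ and $Y'\subset Y$,
\[
F(X,Y)\,\delta(X',Y')\le C\sum_{z\notin X\cup Y}e^{-c\,d(z,X'\cup Y')}.
\]
\end{lemma}

\begin{proof}
On $\Hs\otimes\Hs$ put $\Omega'=\Omega\otimes\Omega$ and $H'=H\otimes1+1\otimes H$. Let $\iota$ embed $\SA_X$ in the first copy and $\SA_Y$ in the second. Then $\Omega'$ purifies $\psi_X\otimes\psi_Y$. By Uhlmann's theorem there is an isometry $O:\Hs\to\Hs\otimes\Hs$ with $OA=\iota(A)O$ for $A\in\SA_{X\cup Y}$ and $\langle\Omega',O\Omega\rangle=F(X,Y)$.

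Let $A\in\SA_{X'\cup Y'}$ be local, with $\|A\|\le1$. Let $A_t\in\SA_{X\cup Y}$ be its evolution for time $-t$ under the terms of $H$ contained in $X$ or in $Y$. Every other term that meets $X\cup Y$ also meets the complement. Put $d_z=d(z,X'\cup Y')$. Duhamel's formula and the Lieb--Robinson bound \cite{NS} give constants $v,\mu>0$ such that
\[
\|e^{-itH}Ae^{itH}-A_t\|+\|e^{-itH'}\iota(A)e^{itH'}-\iota(A_t)\|\le Ce^{v|t|}\sum_{z\notin X\cup Y}e^{-\mu d_z}.
\]
Since $OA_t=\iota(A_t)O$, the same expression bounds
\[
\big|\langle\Omega',\iota(A)e^{itH'}O\Omega\rangle-\langle\Omega',Oe^{-itH}A\Omega\rangle\big| .
\]
Average over $t$ with a centred Gaussian of variance $u=\mu v^{-2}\min_zd_z$. The two evolutions become the ground state projections, up to $e^{-u\Delta^2/2}$. The difference therefore becomes $F(X,Y)\,(\psi_X\otimes\psi_Y-\psi)(A)$, up to twice that error. The average of the bound is at most $C\sum_ze^{-\mu d_z/2}$.
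\end{proof}

The first step of the next proof follows \cite{BH}.

\begin{lemma}\label{lem:far}
There is an integer $M_0\ge1$ such that the following holds. If $X$ is a square of side $r$ and $Y$ is the set of sites at distance at least $M_0r$ from $X$, then $\delta(X,Y)+I(X:Y)\le Ce^{-cr}$.
\end{lemma}

\begin{proof}
Let $X_1,Y_1$ be the $r$-neighbourhoods of $X,Y$. Then $S(X_1)\le3C_Ar$. By Markov's inequality, some projection $\Pi\in\SA_{X_1}$ of rank at most $e^{300C_Ar}$ has $\psi(\Pi)\ge0.99$. Compression by $\Pi$ changes each of $\psi_{X_1Y_1}$ and $\psi_{X_1}\otimes\psi_{Y_1}$ by at most $0.2$ in trace norm.

Exponential clustering \cite{NS} bounds the connected correlation of contractions on $X_1$ and $Y_1$ by $Cr^2e^{-c(M_0-2)r}$. Summing over matrix units in the range of $\Pi$ gives
\[
\delta(X_1,Y_1)\le0.4+Cr^2e^{600C_Ar-c(M_0-2)r}\le1
\]
for large $M_0$. Thus $F(X_1,Y_1)\ge1/2$, and Lemma \ref{lem:amp} bounds $\delta(X,Y)$. The continuity bound then controls $I(X:Y)$.
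\end{proof}

For a square $Q$, let $P(Q)$ be the union of $Q$ and the four congruent squares that share an edge with it. Put
\[
J(Q)=S(Q)+S(P(Q))-S(P(Q)\setminus Q).
\]
In the pure state $\psi$ this equals $I(Q:P(Q)^c)\ge0$. In any state, let $Y$ be a system disjoint from $P(Q)$, and let $E$ be a system disjoint from $Q$ and $Y$. Then
\begin{equation}\label{J}
I(Q:Y|E)\le J(Q)\qquad\text{if $E$ contains $P(Q)\setminus Q$ or is disjoint from it.}
\end{equation}
In the first case, use $S(Q|E)\le S(Q|P(Q)\setminus Q)$ and $S(Q|EY)\ge-S(Q)$. In the second case, weak monotonicity gives $I(Q:EY)\le J(Q)$.

Colour a grid of squares like a chessboard. For a set $\mathcal W$ of white squares put $P(\mathcal W)=\bigcup_{Q\in\mathcal W}P(Q)$. Suppose $\mathcal W'$ is obtained by omitting finitely many squares from $\mathcal W$. One passes from $P(\mathcal W)$ to $P(\mathcal W')$ by first deleting the omitted white squares, and then the black squares that have no white neighbour left. At each deletion, the four neighbours of the deleted square are all present or all absent. We call this procedure \textbf{erosion}.

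The state is not translation invariant, so we average over positions. Fix a translation-invariant mean $\mathbb E$ on the bounded functions on $\Z^2$. Put $\bar S(X)=\mathbb E_pS(X+p)$ and $\bar J(r)=\mathbb E_pJ(p+[0,r)^2)$.

\begin{prop}\label{prop:sum}
The sum of $\bar J(r)/r$ over $r=1,2,4,8,\dots$ is finite.
\end{prop}

\begin{proof}
For a periodic set $Z$, let $e(Z)=\lim_mm^{-2}\bar S(Z\cap[0,m)^2)$. This density is translation invariant and inherits the entropy inequalities. In particular
\begin{equation}\label{WM}
e(A\setminus B)+e(B\setminus A)\le e(A)+e(B).
\end{equation}
Let $\Bk_r$ be the union of the squares $r(i,j)+[0,r)^2$ with $i+j$ odd. Let $s(r)=2r^2e(\Bk_r)$ be its entropy per square. The chain rule in lexicographic order and strong subadditivity show that any $m$ squares of $\Bk_r$ have $\bar S\ge m\,s(r)$. Write $f(a,b)=\bar S([0,a)\times[0,b))$, and put
\[
\theta(r)=f(r,r)-s(r)\ge0,\qquad a(r)=\frac{s(2r)}{2r}-\frac{s(r)}r .
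\]

\emph{Step 1.} Take $A=\{\lfloor i/2\rfloor+\lfloor j/2\rfloor\text{ even}\}$, a translate of $\Bk_{2r}$, and take $B=A-(r,r)$. Then $A\setminus B$ and $B\setminus A$ are the systems of diagonal chains $i+j\equiv1$ and $i+j\equiv3\pmod4$. Their union is $\Bk_r$. By \eqref{WM}, the density of mutual information between them is at most
\[
2e(\Bk_{2r})-e(\Bk_r)=\frac{a(r)}{2r}.
\]
The same holds for the other diagonal direction. In particular $a(r)\ge0$. Since $0\le s(r)\le C_Ar$, the sum of $a(r)$ over dyadic $r$ is at most $C_A$.

\emph{Step 2.} Label the squares of $\Bk_r$ by $u=(i+j-1)/2$ and $v=(i-j-1)/2$. The sets $\{u\equiv0\}$ and $\{u\equiv2^k\}$ modulo $2^{k+1}$ lie in a common translate of the two systems of chains at scale $2^kr$. Hence any periodic subsets of these two sets have mutual information density at most $a(2^kr)/2r$. The same holds for $v$.

Fix $m$ with $2^m>M_0$. Halve $\Bk_r$ in this way $m$ times in $u$ and $m$ times in $v$. At each step the two halves are translates of each other. The final set $\Bk'=\{u\equiv v\equiv0\bmod2^m\}$ therefore satisfies
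\[
e(\Bk_r)\ge4^me(\Bk')-\frac Cr\sum_{k<m}a(2^kr).
\]
The squares of $\Bk'$ are at least $M_0r$ apart. By Lemma \ref{lem:far} and the chain rule, its entropy per square is at least $f(r,r)-Ce^{-cr}$. Thus
\[
\theta(r)\le Cr\sum_{k<m}a(2^kr)+Ce^{-cr},
\]
and $\theta(r)/r$ is summable over dyadic $r$.

\emph{Step 3.} Put $R=4r$, and take $A=\Bk_R$ and $B=A+(r,r)$. The sets $A\setminus B$ and $B\setminus A$ are translates of each other, so \eqref{WM} gives $e(A\setminus B)\le e(A)$. Each square of $A$ meets $A\setminus B$ in a translate of
\[
T=\big([0,r)\times[r,R)\big)\cup\big([r,R)\times[0,r)\big).
\]
The total correlation $\sum_iS(X_i)-S(\bigcup_iX_i)$ does not increase when the $X_i$ shrink. Hence $\bar S(T)-\theta(R)\le2R^2e(A\setminus B)\le s(R)$.

The two rectangles of $T$ lie in two diagonally adjacent squares of side $R$. Their mean mutual information is therefore at most $2\theta(R)$. We obtain
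\[
f(3r,r)+f(r,3r)\le s(4r)+3\theta(4r).
\]
For a square $Q$ of side $r$, strong subadditivity gives $\bar S(Q)+\bar S(P(Q))\le f(3r,r)+f(r,3r)$. Also $\bar S(P(Q)\setminus Q)\ge4s(r)$. Altogether
\[
\bar J(r)\le s(4r)-4s(r)+3\theta(4r)=4r\big(a(r)+a(2r)\big)+3\theta(4r).\qedhere
\]
\end{proof}

The regions $Q$ and $P(Q)^c$ touch at the four corners of $Q$. The next result says that, for most positions of $Q$, their correlation is carried by a bounded number of sites.

\begin{prop}\label{prop:corner}
For every $\epsilon>0$ there is an $r_0$ with the following property. For $Q=p+[0,\ell)^2$, let $\mathcal C$ be the set of sites within distance $r_0$ of a corner of $Q$. For every $\ell=4^jr_0$, $j\ge1$, the set of $p$ with
\[
\delta\big(Q\setminus\mathcal C,\ (P(Q)\cup\mathcal C)^c\big)\le\epsilon
\]
has mean at least $1-\epsilon$.
\end{prop}

\begin{proof}
We regard squares as subsets of $\mathbb R^2$, with the sites at the centres of the unit cells. Let $X=Q$ and $Y=P(Q)^c$, and let $|z|$ be the distance from $z$ to the nearest corner of $Q$. For $x\in X$ we have $d(x,Y)=|x|$. So $|x|+|y|\le3d(x,y)$ for $x\in X$ and $y\in Y$. Define
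\[
X_r=\big\{z:|z|\ge r,\ d(z,X)\le\tfrac1{100}\sqrt{r|z|}\big\},\qquad
X'_r=\big\{z:|z|\ge\tfrac r8,\ d(z,X)\le\tfrac3{400}\sqrt{r|z|}\big\},
\]
and define $Y_r,Y_r'$ in the same way. Then $X_{r/4}\subset X_r'$ and $Y_{r/4}\subset Y_r'$. The triangle inequality gives an absolute constant $c_0>0$ and an absolute power of two $m$ such that the following hold, with $\rho=r/m$.
\begin{enumerate}[(G1)]
\item $d(X_r',Y_r')\ge10\rho$.
\item A point $z$ with $|z|\ge r$ and $d(z,X'_r)\le3\rho$ lies in $X_r$. The same holds for $Y$.
\item If $z\notin X_r'\cup Y'_r$, then $d(z,X_{r/4}\cup Y_{r/4})\ge c_0\sqrt{r\max(r,|z|)}$.
\end{enumerate}
Now $\sqrt{r\max(r,|z|)}\ge(r+\sqrt{|z|})/2$. So Lemma \ref{lem:amp} and (G3) give, for large $r$,
\begin{equation}\label{ampstep}
F(X_r',Y_r')\,\delta(X_{r/4},Y_{r/4})\le Ce^{-\gamma r},
\end{equation}
where $C$ and $\gamma>0$ do not depend on $\ell$.

Let $r_0$ be a large power of two. Call $p$ \emph{good} if the following holds for each $r=4r_0,16r_0,\dots,\ell$. In the grid of side $r/m$ anchored at $p$, the sum of $J$ over the squares within distance $2r$ of a corner of $Q$ is at most $\gamma r/4$. There are $O(m^2)$ such squares. By Markov's inequality and Proposition \ref{prop:sum}, the good sites have mean at least $1-\epsilon$ when $r_0$ is large, uniformly in $\ell$.

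For good $p$ we prove $\delta(X_r,Y_r)\le e^{-\gamma r}$ by descending induction on $r=\ell,\ell/4,\dots,r_0$. The set $X_\ell$ is empty, which starts the induction.

Assume the bound for $r$. By Uhlmann's theorem there is a state $\sigma$ with $\sigma_{X_rY_r}=\psi_{X_r}\otimes\psi_{Y_r}$ and $\|\sigma-\psi\|\le2e^{-\gamma r/2}$. By continuity, the sum of $J$ above is at most $\gamma r/4+1$ in the state $\sigma$.

Let $\mathcal W$ be the set of white squares $W$ of side $\rho$ for which $P(W)$ meets $X_r'$. Erode $P(\mathcal W)\supset X'_r$ by omitting those $W$ for which $P(W)$ meets $\{|z|\le r\}$. By (G2), what remains lies in $X_r$. Do the same for $Y'_r$. By (G1), inequality \eqref{J} applies to every deletion. The two remainders are independent in $\sigma$, so
\[
I_\sigma(X_r':Y_r')\le\gamma r/4+1 .
\]
The fidelity in the state $\sigma$ is thus at least $e^{-\gamma r/8-1/2}$. Returning to $\psi$ changes it by $O(e^{-\gamma r/4})$. Hence $F(X_r',Y_r')\ge\frac12e^{-\gamma r/8}$ for large $r_0$. Now \eqref{ampstep} gives $\delta(X_{r/4},Y_{r/4})\le e^{-\gamma r/4}$, which completes the induction.

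Finally, $Q\setminus\mathcal C\subset X_{r_0}$ and $(P(Q)\cup\mathcal C)^c\subset Y_{r_0}$. Take $r_0$ so large that $e^{-\gamma r_0}\le\epsilon$.
\end{proof}

\section{Powers of strings}\label{app:strings}

This appendix proves Theorem \ref{thm:strings}.

Put $L=50M_0\ell$ and $q=p-(0,50M_0L)$. By Lemma \ref{lem:far}, the state $\psi$ is a product on $B_p(10L)\cup B_q(10L)$ up to $O(L^{-\infty})$. Use the grid of side $\ell$ anchored at $p$. Let $\mathcal W$ be the set of white squares at distance at least $10\ell$ from $p$ and $q$. Let $\mathcal W'$ consist of those at distance at least $100M_0L$ from $p$. The erosion from $P(\mathcal W)$ to $P(\mathcal W')$ deletes a number $K_0$ of squares that is bounded in terms of $M_0$.

Apply Proposition \ref{prop:corner} with $\epsilon=1/(4K_0)$. For each $\ell=4^jr_0$ we can then choose $p$ so that its conclusion holds for all the deleted squares. Choose $n$ with
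\begin{equation}\label{n}
K_0\big(2|\mathcal C|\log D+2\big)+1\le\tfrac14\log(n+1).
\end{equation}
Neither $p$ nor $n$ depends on the string. From now on, constants may depend on it.

Take the terms of the string on the line through $p$ whose heights lie between those of $q$ and $p$. They generate an automorphism $A\mapsto V^*AV$, where $V$ is an almost local unitary. Let $E$ be a set of diameter at most $4\ell$, at distance at least $5\ell$ from $p$ and $q$. Then $E$ is at distance at least $\ell$ either from the segment $[q,p]$ or from the rest of the line. The full string preserves $\psi$, so in both cases (L3) gives
\begin{equation}\label{LV}
\langle V^k\Omega,AV^k\Omega\rangle\approx\psi(A)\qquad\text{for }A\in\SA_E,\ \|A\|\le1,\ |k|\le n .
\end{equation}

\begin{lemma}\label{lem:overlap}
There is $c>0$ such that, for large $\ell$, some $k\in\{1,\dots,n\}$ and some contraction $O$ supported in $B_p(13\ell)\cup B_q(13\ell)$ satisfy $|\langle V^k\Omega,O\Omega\rangle|\ge c$.
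\end{lemma}

\begin{proof}
Adjoin two registers $R,R'$ and put
\[
\Phi=(n+1)^{-1/2}\sum_{k=0}^n|k\rangle_R|k\rangle_{R'}V^k\Omega .
\]
Entropies in this proof refer to $\Phi$. Let $Q$ be a deleted square, and let $E$ be a system disjoint from $P(Q)$ and $R$, which may include $R'$. We claim that
\begin{equation}\label{onesquare}
I(R:Q|E)\le2|\mathcal C|\log D+\epsilon\log(n+1)+2+o(1).
\end{equation}
Indeed, by \eqref{LV} the marginal of $\Phi$ on $P(Q)\cup\mathcal C$ is approximately that of $\psi$. So, up to a negligible error, $\Phi$ is obtained from $\Omega$ by an isometry acting on the complement of this set. By Proposition \ref{prop:corner}, the system $Q\setminus\mathcal C$ is therefore independent of $R\cup(E\setminus\mathcal C)$ up to $\epsilon+o(1)$ in trace norm. The continuity bound gives
\[
I\big(R:(Q\cup E)\setminus\mathcal C\big)\le I(R:E)+\epsilon\log(n+1)+2+o(1).
\]
Restoring the sites of $\mathcal C$ adds at most $2|\mathcal C|\log D$. This proves \eqref{onesquare}.

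As $\Phi$ is pure, $I(R:Q|E)$ does not change when $E$ is replaced by the complement of $R\cup Q\cup E$. So \eqref{onesquare} also holds when $E$ contains $P(Q)\setminus Q$. It thus applies to every step of the erosion.

The set $P(\mathcal W')$ is far from the segment, so $I(R:P(\mathcal W'))=o(1)$. Summing \eqref{onesquare} and using \eqref{n}, we get
\begin{equation}\label{holevo}
I(R:P(\mathcal W))\le\tfrac12\log(n+1)
\end{equation}
for large $\ell$. If $\psi$ is factorized, then $\mathcal C$ and $\epsilon$ are not needed and each step costs $o(1)$. In that case \eqref{holevo} holds with $n=1$.

Suppose the restrictions of the states $V^k\Omega$ to $P(\mathcal W)$ had pairwise fidelities at most $c'$. Then a measurement would identify $k$ with error probability at most $nc'$ \cite{BK}. By Fano's inequality, this contradicts \eqref{holevo} when $c'$ is small in terms of $n$. So two of these states, with exponents $k_1<k_2$, have fidelity at least $c'$.

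By Uhlmann's theorem, $|\langle V^{k_2}\Omega,O'V^{k_1}\Omega\rangle|\ge c'$ for a unitary $O'$ on the complement of $P(\mathcal W)$. This complement lies in $B_p(12\ell)\cup B_q(12\ell)$. Take $k=k_2-k_1$, and let $O$ be the approximation to $V^{-k_1}O'V^{k_1}$ given by (L3).
\end{proof}

Put $\xi=V^k\Omega$, $H'=V^kHV^{-k}$ and $h_j'=V^kh_jV^{-k}$. Then $\xi$ is the gapped ground state of $H'$, and $h_j'\xi=0$. By \eqref{LV} with exponent $-k$, and by almost locality for $j$ far from the segment,
\begin{equation}\label{quiet}
\sum_{j\notin B_p(6\ell)\cup B_q(6\ell)}\|h_j'\Omega\|\approx0 .
\end{equation}

\begin{lemma}\label{lem:exact}
There is an observable $Z$ supported in $B_p(15\ell)\cup B_q(15\ell)$ with $\|Z\|\le C$ and $Z\Omega\approx\xi$.
\end{lemma}

\begin{proof}
Let $f$ be a Schwartz function with $\int f=1$ whose Fourier transform is supported in $(-\Delta,\Delta)$. Then
\[
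\int f(t)e^{itH'}O\Omega\,dt=\langle\xi,O\Omega\rangle\,\xi .
\]
Up to $O(L^{-\infty})$ we may restrict the integral to $|t|\le\sqrt\ell$. Let $h$ be the sum of the $h_j'$ over $B_p(6\ell)\cup B_q(6\ell)$. By \eqref{quiet}, $e^{-it(H'-h)}\Omega\approx\Omega$ for these $t$. So we may replace $e^{itH'}O$ by
\[
\big(e^{itH'}Oe^{-itH'}\big)\big(e^{itH'}e^{-it(H'-h)}\big).
\]
The second factor is a time-ordered exponential of $e^{isH'}he^{-isH'}$. The evolution by $H'$ is the finite-range evolution conjugated by $V^k$. By the Lieb--Robinson bound and (L3), both factors are supported in $B_p(15\ell)\cup B_q(15\ell)$ up to $O(L^{-\infty})$. Integrate and divide by $\langle\xi,O\Omega\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strings}]
It remains to separate the two ends of $Z$. Take two more copies $\Hs_1,\Hs_2$ of $\Hs$. Let $Z_1$ be $Z$ with its tensor factor at $p$ acting on $\Hs$ and its factor at $q$ acting on $\Hs_1$. Let $Z_2$ be $Z$ with its factor at $q$ acting on $\Hs$ and its factor at $p$ acting on $\Hs_2$. Put
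\[
\Theta=Z_1Z_2\,(\Omega\otimes\Omega\otimes\Omega).
\]
Recall that $\psi$ is approximately a product on $B_p(10L)\cup B_q(10L)$. So for a contraction $A$ supported in either of these balls,
\[
\langle\Theta,A\Theta\rangle\approx\psi(Z^*AZ)\,\psi(Z^*Z)\approx\langle\xi,A\xi\rangle .
\]
The terms $h_j'$ with $j$ within $20\ell$ of $p$ or $q$ therefore have negligible expectation in $\Theta$. The other terms almost commute with $Z_1Z_2$, and \eqref{quiet} applies to them. Hence $\langle\Theta,H'\Theta\rangle\approx0$. The gap gives $\Theta\approx\xi\otimes\vartheta$ for a unit vector $\vartheta\in\Hs_1\otimes\Hs_2$.

The marginal of $\Theta$ on $\Hs_1\otimes\Hs_2$ is the image of the approximate product state on the two balls under a product of two bounded completely positive maps. So it is approximately a product, and $\vartheta\approx\vartheta_1\otimes\vartheta_2$ for unit vectors $\vartheta_i$. Taking matrix elements in the extra copies, define
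\[
Z_p=\langle\vartheta_1|Z_1|\Omega\rangle\in\SA_{B_p(15\ell)},\qquad Z_q=\langle\vartheta_2|Z_2|\Omega\rangle\in\SA_{B_q(15\ell)} .
\]
These have norm at most $C$, and $Z_pZ_q\Omega\approx\xi$. By the product property, $\|Z_p\Omega\|\,\|Z_q\Omega\|\approx1$. In particular $\|Z_p\Omega\|$ is bounded below.

The unit vector $\zeta=Z_p\Omega/\|Z_p\Omega\|$ then has approximately the same marginal as $\xi$ on $B_p(10L)$. By Lemma \ref{lem:far}, it has approximately the same marginal as $\Omega$ outside $B_p(L)$. Uhlmann's theorem gives a unitary $U\in\SA_{B_p(L)}$ with $U\Omega\approx\zeta$. Finally, by (L3) the state $\xi$ agrees with $\psi\circ\alpha_p^k$ on $B_p(10L)$ up to $O(L^{-\infty})$. This proves \eqref{trivial}.
\end{proof}

\end{document}
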